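\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\cs}{\ensuremath{C^{*}}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\uG}{\mathscr{G}}
\newcommand{\uT}{\mathscr{S}}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[A Short Computation of the Dixmier--Douady Class]{A Short
  Computation of the Dixmier--Douady Classes of Central Groupoid
  Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the formula of Ionescu, Kumjian, Sims and
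  Williams for the Dixmier--Douady invariant of the \cs-algebra of the
  groupoid built from a \v{C}ech $2$-cocycle with values in a locally
  compact abelian group $G$. The same proof gives their formula for
  central extensions of the equivalence relation of a local
  homeomorphism, without the assumption that the orbit space is locally
  $G$-trivial.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a direct computation of the Dixmier--Douady invariants
of a family of groupoid \cs-algebras. Recall that a \cs-algebra $A$ with
Hausdorff spectrum $T$ has continuous trace if, near each point of $T$,
some element of $A$ is represented by rank-one projections. Dixmier and
Douady \cite{DD} showed that the obstruction to assembling these local
projections into a Morita equivalence with $C_0(T)$ is a class
$\delta(A)\in H^3(T,\Z)$. Our reference for this theory is \cite{RW}.

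Groupoids are a good source of examples. Raeburn and Taylor \cite{RT}
realized every class by twisting the equivalence relation of an open
cover. Muhly and Williams \cite{MW} studied the invariant for circle
extensions of principal groupoids, and Muhly, Renault and Williams
\cite{MRW} determined when a groupoid with abelian isotropy has a
continuous-trace \cs-algebra. Ionescu, Kumjian, Sims and Williams
\cite{IKSW} then found the following formula. A \v{C}ech $2$-cocycle $c$
on a space $X$, with values in a locally compact abelian group $G$,
determines a groupoid $\Sigma_c$. The algebra $\cs(\Sigma_c)$ has
continuous trace and spectrum $\hG\times X$, and its invariant is
represented by the cocycle
$(\tau,x)\mapsto\overline{\tau(c_{ijk}(x))}$.

The proof in \cite{IKSW} goes through a model. The Raeburn--Taylor
algebra is rebuilt for cocycles that need not be alternating and covers
that need not be precompact, and its invariant is computed. It is then
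identified with $\cs(\Sigma_c)$, using a prior description of all the
irreducible representations of $\cs(\Sigma_c)$ and a noncommutative
Stone--Weierstrass theorem. Two further Morita equivalences extend the
formula to other central extensions. Later work of Ionescu, Kumjian,
Renault, Sims and Williams \cite{IKRSW1,IKRSW2} realizes the \cs-algebra
of a very general abelian extension as that of a circle twist. This
gives another way to reach a Raeburn--Taylor model, but it rests on the
theory of Fell bundles and twisted groupoid crossed products, and the
invariant of the model must still be computed.

We work inside the groupoid algebra and use no model. Let $\Sigma$ be a
central extension by $G$ of the equivalence relation of a local
homeomorphism $\psi:Y\to X$. If $\psi$ is injective on an open set $V$,
then the restriction of $\Sigma$ to $V$ is just $G\times V$. It therefore
contributes a \emph{commutative hereditary} subalgebra
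$C_0(\hG\times V)$ to $\cs(\Sigma)$. These subalgebras are charts for the
spectrum, and they contain the local rank-one projections. Translation
by local sections of $\Sigma$ carries one such projection to another.
Since $g\in G$ acts as the scalar $\tau(g)$ at the point $(\tau,x)$, the
Dixmier--Douady cocycle can be read off from the multiplication in
$\Sigma$.

Our main result is Theorem~\ref{thm-main}, which contains
\cite[Theorem~3.4]{IKSW}.\footnote{Results in \cite{IKSW} are numbered as
  in the arXiv version of January 2018.} We describe the induced
representations in Section~\ref{sec-ext}, state the theorem in
Section~\ref{sec-cocycles}, and prove it in Sections~\ref{sec-spec}
and~\ref{sec-dd}. In Section~\ref{sec-local} we deduce the other main
result of that paper, \cite[Theorem~6.3]{IKSW}, with one hypothesis
removed. The three textbook facts about \cs-algebras on which the proof
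depends are stated in Appendix~\ref{sec-app}.

Several of the ingredients are borrowed. The Fourier transform along $G$
and the use of Fact~\ref{fact-dd} come from \cite{IKSW}, and
Lemma~\ref{lem-ind} is a coordinate-free form of \cite[Lemma~3.2]{IKSW}.
Commutative hereditary subalgebras underlie Pedersen's treatment of
algebras of type~I$_0$ \cite[\S6.1]{Ped} and the Dixmier--Douady theory of
an Huef, Kumjian and Sims \cite{HKS}; see \cite{CHR} for the connection of
the latter with local homeomorphisms. Our contribution is the
observation that, with these subalgebras in hand, the rest of the
machinery above is not needed.

\section{Central Extensions and Induced Representations}
\label{sec-ext}

Throughout, $\psi:Y\to X$ is a surjective local homeomorphism of
second-countable locally compact Hausdorff spaces, and
\[
  R(\psi)=\{(y,z)\in Y\times Y:\psi(y)=\psi(z)\}.
\]
We fix a second-countable locally compact abelian group $G$, written
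additively, with Haar measure $dg$. We also fix a \emph{central
  extension}
\[
  G\times Y\xrightarrow{\ \iota\ }\Sigma\xrightarrow{\ (r,s)\ }R(\psi).
\]
Thus $\Sigma$ is a second-countable locally compact Hausdorff groupoid
with unit space $Y$, the map $(r,s)$ is an open surjection, $\iota$ is a
unit-preserving isomorphism of topological groupoids onto the isotropy
of $\Sigma$, and
\[
  g\sigma:=\iota(g,r(\sigma))\,\sigma=\sigma\,\iota(g,s(\sigma))
  \qquad(g\in G,\ \sigma\in\Sigma).
\]
The $G$-orbits are the fibres of $(r,s)$, and $g\mapsto g\sigma$ is a
homeomorphism of $G$ onto $G\sigma$. We say that $\sigma$ lies
\emph{over} the point $\psi(r(\sigma))$, and write $\Sigma_{[x]}$ for the
set of elements over $x$. Because $\psi^{-1}(x)$ is closed and discrete,
a compact set meets only finitely many $G$-orbits in $\Sigma_{[x]}$.

For $V,W\subset Y$ put $\Sigma^V=r^{-1}(V)$, $\Sigma_W=s^{-1}(W)$ and
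$\Sigma^V_W=\Sigma^V\cap\Sigma_W$. A \emph{sheet} is an open subset of $Y$
on which $\psi$ is injective. If $V$ and $W$ are sheets, then
$\Sigma^V_W$ is open and contains at most one $G$-orbit over each point
of $X$. Moreover $\Sigma^V_V=\iota(G\times V)$.

We give $\Sigma$ the same Haar system as in \cite{IKSW}:
\[
  \lambda^y(f)=\sum_{\eta\in G\backslash\Sigma^y}\int_G f(g\eta)\,dg.
\]
Here and below, such sums run over orbit representatives. As in
\cite{Ren}, $\cs(\Sigma)$ is the completion of the convolution algebra
$C_c(\Sigma)$ in the largest \cs-norm dominated by
$\|f\|_I=\sup_y\max\{\lambda^y(|f|),\lambda^y(|f^*|)\}$. For
$\tau\in\hG$, let
\[
  \hat f(\tau,\sigma)=\int_G f(g\sigma)\tau(g)\,dg,
  \quad\text{so that}\quad
  \hat f(\tau,g\sigma)=\overline{\tau(g)}\hat f(\tau,\sigma).
\]

Fix $u\in Y$ and $\tau\in\hG$, and let $x=\psi(u)$. The \emph{induced
  representation} $\Ind(u,\tau)$ of $\cs(\Sigma)$ \cite[\S2]{IW} acts by
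convolution on the completion of $C_c(\Sigma_u)$ for the pre-inner
product
\begin{equation}\label{eq-ip}
  (\xi\mid\zeta)=\int_G\int_\Sigma
  \overline{\zeta(\sigma^{-1})}\,\xi(g\sigma^{-1})\,
  d\lambda^u(\sigma)\,\tau(g)\,dg.
\end{equation}
To describe it concretely, let $H$ be the Hilbert space of functions
$\xi:\Sigma_u\to\C$ such that
\[
  \xi(g\sigma)=\overline{\tau(g)}\xi(\sigma)
  \quad\text{and}\quad
  \|\xi\|^2:=\sum_{\sigma\in G\backslash\Sigma_u}|\xi(\sigma)|^2<\infty.
\]
Then $H=\bigoplus_{y\in\psi^{-1}(x)}L_y$, where $L_y$ is the
one-dimensional space of functions supported on the orbit $\Sigma^y_u$.
For $\eta\in\Sigma_{[x]}$, let $S(\eta)$ be left translation by $\eta$:
\[
  (S(\eta)\xi)(\sigma)=
  \begin{cases}
    \xi(\eta^{-1}\sigma)&\text{if $r(\sigma)=r(\eta)$,}\\
    0&\text{otherwise.}
  \end{cases}
\]
This operator maps $L_{s(\eta)}$ isometrically onto $L_{r(\eta)}$ and
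kills the other summands. In particular, for a unit $y$, the operator
$S(y)$ is the rank-one projection onto $L_y$. From the definition, for
composable $\eta$ and $\rho$ we have
\begin{equation}\label{eq-S}
  S(\eta)S(\rho)=S(\eta\rho),\qquad S(\eta)^*=S(\eta^{-1}),\qquad
  S(g\eta)=\tau(g)S(\eta).
\end{equation}

\begin{lemma}\label{lem-ind}
  The representation $\Ind(u,\tau)$ is equivalent to the representation
  $\pi$ on $H$ given by the finite sums
  \begin{equation}\label{eq-pi}
    \pi(f)=\sum_{\eta\in G\backslash\Sigma_{[x]}}\hat f(\tau,\eta)S(\eta)
    \qquad(f\in C_c(\Sigma)).
  \end{equation}
  It is irreducible, and its class depends only on $(\tau,x)$.
\end{lemma}

\begin{proof}
  Integrating over $g$ in \eqref{eq-ip}, and then writing
  $\sigma^{-1}=h\rho$, gives
  \[
    (\xi\mid\zeta)=\sum_{\rho\in G\backslash\Sigma_u}\int_G
    \overline{\zeta(h\rho)}\,\hat\xi(\tau,h\rho)\,dh
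    =\sum_{\rho\in G\backslash\Sigma_u}
    \hat\xi(\tau,\rho)\overline{\hat\zeta(\tau,\rho)}.
  \]
  So $\xi\mapsto\hat\xi(\tau,\cdot)$ is an isometry into $H$. Its range
  contains each $L_y$, so it extends to a unitary. It commutes with left
  convolution because $G$ is central, and for $\xi\in H$ we have
  \[
    (f*\xi)(\sigma)=\sum_{\eta\in G\backslash\Sigma^{r(\sigma)}}\int_G
    f(g\eta)\,\xi\bigl((g\eta)^{-1}\sigma\bigr)\,dg
    =\sum_{\eta\in G\backslash\Sigma^{r(\sigma)}}
    \hat f(\tau,\eta)\,\xi(\eta^{-1}\sigma).
  \]
  This is \eqref{eq-pi}.

  Given $\eta$ over $x$, choose sheets $V\ni r(\eta)$ and
  $W\ni s(\eta)$. Extending a suitable function on the closed set
  $G\eta$, we find $f\in C_c(\Sigma^V_W)$ with $\hat f(\tau,\eta)=1$.
  Then $\pi(f)=S(\eta)$. Hence the range of $\pi$ contains all finite
  matrices relative to $H=\bigoplus L_y$, and $\pi$ is irreducible.
  Finally, if $\psi(u')=x$, then right translation by an element of
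  $\Sigma^u_{u'}$ is a unitary between the spaces for $u$ and $u'$ that
  intertwines the left translations, and hence the representations.
\end{proof}

For each $t=(\tau,x)\in\hG\times X$ we choose $u$ over $x$, and write
$\pi_t$ and $S_t$ for $\pi$ and $S$. From now on we use \eqref{eq-pi} only
when the sum has at most one term: for sheets $V$, $W$ and
$f\in C_c(\Sigma^V_W)$,
\begin{equation}\label{eq-one}
  \pi_t(f)=
  \begin{cases}
    \hat f(\tau,\eta)S_t(\eta)&\text{if $\eta\in\Sigma^V_W$ lies over $x$,}\\
    0&\text{if there is no such $\eta$.}
  \end{cases}
\end{equation}

\section{Extensions and \v{C}ech Cocycles}
\label{sec-cocycles}

Let $\uG$ and $\uT$ be the sheaves of germs of continuous $G$-valued
functions on $X$ and of continuous $\T$-valued functions on
$\hG\times X$. For an open cover $\U=\{U_i\}$ of $X$ we write
$U_{ij}=U_i\cap U_j$, and so on. If $c\in Z^2(\U,\uG)$, then
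\[
  \nu^c_{ijk}(\tau,x)=\overline{\tau(c_{ijk}(x))}
\]
is a cocycle for the cover $\{\hG\times U_i\}$. This construction
respects sums, coboundaries and refinement, so it defines a homomorphism
\[
  m_*:H^2(X,\uG)\to H^2(\hG\times X,\uT),\qquad m_*([c])=[\nu^c].
\]

\begin{definition}\label{def-system}
  A \emph{system of sections} for $\Sigma$ consists of sheets $V_i$ whose
  images $U_i=\psi(V_i)$ cover $X$, together with continuous maps
  $\kappa_{ij}:U_{ij}\to\Sigma^{V_i}_{V_j}$ such that $\kappa_{ij}(x)$ lies
  over $x$. Its \emph{cocycle} $c$ is defined by
  \begin{equation}\label{eq-c}
    \kappa_{ij}(x)\kappa_{jk}(x)=c_{ijk}(x)\,\kappa_{ik}(x)
    \qquad(x\in U_{ijk}).
  \end{equation}
\end{definition}

The functions $c_{ijk}:U_{ijk}\to G$ are continuous because $\iota$ is a
homeomorphism onto its range. They form a cocycle because multiplication
in $\Sigma$ is associative and $G$ is central.

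\begin{example}[The Groupoid of a Cocycle]\label{ex-sigmac}
  Let $\U$ be a locally finite open cover of $X$, and let
  $c\in Z^2(\U,\uG)$ be normalized in the sense that $c_{iii}=0$. The
  cocycle identity then gives $c_{iij}=c_{ijj}=0$. The groupoid
  $\Sigma_c$ of \cite{IKSW} is the space
  $G\times\{(i,x,j):x\in U_{ij}\}$ with product
  \[
    \bigl(g,(i,x,j)\bigr)\bigl(h,(j,x,k)\bigr)
    =\bigl(g+h+c_{ijk}(x),(i,x,k)\bigr).
  \]
  It is a central extension of $R(\psi)$, where $Y=\coprod U_i$,
  $\psi(i,x)=x$ and $\iota(g,(i,x))=(g,(i,x,i))$. The sheets
  $V_i=\{i\}\times U_i$ and the maps $\kappa_{ij}(x)=(0,(i,x,j))$ form a
  system of sections whose cocycle is $c$.
\end{example}

We can now state the main result.

\begin{thm}\label{thm-main}
  Let $\Sigma$ be a central extension of $R(\psi)$ by $G$. Then
  $\cs(\Sigma)$ has continuous trace, and
  $(\tau,\psi(u))\mapsto[\Ind(u,\tau)]$ is a homeomorphism of
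  $\hG\times X$ onto its spectrum. Suppose that $\Sigma$ has a system of
  sections with cocycle $c$; for instance, suppose that
  $\Sigma=\Sigma_c$. Then, with this identification of the spectrum,
  $\delta(\cs(\Sigma))$ is the image of $m_*([c])$ in
  $H^3(\hG\times X,\Z)$.
\end{thm}

The first assertion is proved in the next section, and the formula in
the one after it.

\section{Commutative Hereditary Subalgebras}
\label{sec-spec}

Write $A=\cs(\Sigma)$. For a sheet $V$, let $B_V$ be the closure in $A$ of
the $*$-subalgebra $C_c(\Sigma^V_V)$.

\begin{lemma}\label{lem-corner}
  The subalgebra $B_V$ is hereditary, and $f\mapsto\hat f|_{\hG\times V}$
  extends to an isomorphism $b\mapsto\hat b$ of $B_V$ onto
  $C_0(\hG\times V)$. For $b\in B_V$ and $t=(\tau,x)$,
  \begin{equation}\label{eq-corner}
    \pi_t(b)=
    \begin{cases}
      \hat b(\tau,y)S_t(y)&\text{if $x=\psi(y)$ with $y\in V$,}\\
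      0&\text{if $x\notin\psi(V)$.}
    \end{cases}
  \end{equation}
\end{lemma}

\begin{proof}
  Considering supports, we see that
  $C_c(\Sigma^V_V)*C_c(\Sigma)*C_c(\Sigma^V_V)\subset C_c(\Sigma^V_V)$.
  Hence $B_VAB_V\subset B_V$; that is, $B_V$ is hereditary.

  The map $\iota$ identifies $C_c(\Sigma^V_V)$ with the convolution
  algebra $C_c(G\times V)$ of Fact~\ref{fact-fourier}. For $f$ in this
  algebra,
  \[
    \|f\|_A\le\|f\|_I\le\int_G\sup_{y\in V}|f(g,y)|\,dg,
  \]
  so that fact gives $\|f\|_A\le\sup_{\hG\times V}|\hat f|$. On the other
  hand, \eqref{eq-one} shows that \eqref{eq-corner} holds for $b=f$, which
  gives the reverse inequality. Thus the Fourier transform is isometric.
  It has dense range, so it extends to an isomorphism, and
  \eqref{eq-corner} follows by continuity.
\end{proof}

\begin{prop}\label{prop-spec}
  The map $\Theta:t\mapsto[\pi_t]$ is a homeomorphism of $\hG\times X$
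  onto $\hat A$, and $A$ has continuous trace.
\end{prop}

\begin{proof}
  The open sets $O_V=\{[\pi]\in\hat A:\pi(B_V)\ne0\}$ cover $\hat A$.
  Indeed, by a partition of unity, $C_c(\Sigma)$ is spanned by the spaces
  $C_c(\Sigma_V)$ with $V$ a sheet. So an irreducible representation
  $\pi$ is nonzero on some $f\in C_c(\Sigma_V)$, and hence on
  $f^**f\in B_V$.

  By Fact~\ref{fact-her} and Lemma~\ref{lem-corner}, restriction is a
  homeomorphism of $O_V$ onto $\hat B_V=\hG\times V$. By
  \eqref{eq-corner}, $\Theta^{-1}(O_V)$ is the open set
  $\hG\times\psi(V)$, and on this set $\Theta$ followed by restriction is
  the homeomorphism $(\tau,\psi(y))\mapsto(\tau,y)$. So $\Theta$ maps
  $\Theta^{-1}(O_V)$ homeomorphically onto $O_V$ for every $V$. It follows
  that $\Theta$ is a homeomorphism.

  In particular $\hat A$ is Hausdorff. Given $\tau$ and $y$, take a sheet
  $V\ni y$ and $b\in B_V$ with $\hat b=1$ near $(\tau,y)$. By
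  \eqref{eq-corner}, $\pi_t(b)$ is a rank-one projection for all $t$ near
  $(\tau,\psi(y))$. Thus $A$ has continuous trace.
\end{proof}

\section{The Dixmier--Douady Class of $\cs(\Sigma)$}
\label{sec-dd}

Fix a system of sections with cocycle $c$, and let $y_i(x)$ denote the
point of $V_i$ over $x\in U_i$. The partial isometries that we need are
the translations by the $\kappa_{ij}(x)$. We only have to see that,
locally, they come from elements of $A$.

\begin{lemma}\label{lem-v}
  If $F\subset\hG\times U_{ij}$ is compact, then there exists $v\in A$
  such that $\pi_t(v)=S_t(\kappa_{ij}(x))$ for all $t=(\tau,x)\in F$.
\end{lemma}

\begin{proof}
  The map $(g,x)\mapsto g\kappa_{ij}(x)$ is a homeomorphism of
  $G\times U_{ij}$ onto $\Sigma^{V_i}_{V_j}$, since for $\sigma$ over $x$
  we recover $g$ continuously from
  $\iota(g,r(\sigma))=\sigma\kappa_{ij}(x)^{-1}$. Fourier transforms are
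  dense in $C_0(\hG\times U_{ij})$, so there exists
  $f\in C_c(\Sigma^{V_i}_{V_j})$ for which the continuous function
  $\phi(\tau,x)=\hat f(\tau,\kappa_{ij}(x))$ has no zero on $F$. By
  Lemma~\ref{lem-corner} and Tietze's theorem, there exists
  $b\in B_{V_j}$ with $\hat b(\tau,y_j(x))=\phi(\tau,x)^{-1}$ for
  $(\tau,x)\in F$. By \eqref{eq-one} and \eqref{eq-corner}, $v=fb$ has the
  required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
  In view of Proposition~\ref{prop-spec}, it remains to compute
  $\delta(A)$. Choose a locally finite family of compact sets
  $F_\alpha\subset\hG\times U_{i(\alpha)}$ whose interiors cover
  $\hG\times X$. Given indices $\alpha,\beta,\gamma$, write $i,j,k$ for
  $i(\alpha),i(\beta),i(\gamma)$, and write $t=(\tau,x)$. Lemmas
  \ref{lem-corner} and~\ref{lem-v} provide $p_\alpha,v_{\alpha\beta}\in A$
  such that
  \[
    \pi_t(p_\alpha)=S_t(y_i(x))\ \text{ on $F_\alpha$}
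    \qquad\text{and}\qquad
    \pi_t(v_{\alpha\beta})=S_t(\kappa_{ij}(x))\ \text{ on $F_{\alpha\beta}$}.
  \]
  Thus $\pi_t(p_\alpha)$ is a rank-one projection on $F_\alpha$. By
  \eqref{eq-S}, on $F_{\alpha\beta}$ we have
  $\pi_t(v_{\alpha\beta}v_{\alpha\beta}^*)=\pi_t(p_\alpha)$ and
  $\pi_t(v_{\alpha\beta}^*v_{\alpha\beta})=\pi_t(p_\beta)$. By
  \eqref{eq-S} and \eqref{eq-c}, on $F_{\alpha\beta\gamma}$ we have
  \[
    \pi_t(v_{\alpha\beta}v_{\beta\gamma})
    =S_t\bigl(c_{ijk}(x)\kappa_{ik}(x)\bigr)
    =\tau(c_{ijk}(x))\,S_t(\kappa_{ik}(x))
    =\overline{\nu^c_{ijk}(t)}\,\pi_t(v_{\alpha\gamma}).
  \]
  So Fact~\ref{fact-dd} says that $\delta(A)$ is represented by the
  restriction of $\nu^c$ to the refinement
  $\{\operatorname{int}F_\alpha\}$ of $\{\hG\times U_i\}$. The class of
  this restriction is $m_*([c])$.
\end{proof}

\section{Extensions with Local Sections}
\label{sec-local}

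In \cite[\S6]{IKSW} two assumptions are made. The first is that
$\Sigma\to R(\psi)$ has a continuous section near every point. The second
is that $X$ is \emph{locally $G$-trivial}: every open cover has a
refinement $\{W_i\}$ with $H^1(W_{ij},\uG)=0$ for all $i$ and $j$. These
are used to choose a system of sections, and the cocycle in
\cite[Theorem~6.3]{IKSW} is the one given by \eqref{eq-c} for that system.
So that result is also a case of Theorem~\ref{thm-main}. A standard
refinement argument from \v{C}ech theory shows that the second assumption
can be dropped.

\begin{thm}\label{thm-local}
  Suppose that $\Sigma\to R(\psi)$ has continuous local sections. Then
  $\Sigma$ has a system of sections over a locally finite cover of $X$.
  If $c$ is the cocycle of any such system, then $\cs(\Sigma)$ is a
  continuous-trace algebra with spectrum $\hG\times X$ whose
  Dixmier--Douady class is the image of $m_*([c])$.
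\end{thm}

\begin{proof}
  By Theorem~\ref{thm-main}, we need only produce the system. Choose
  sheets $V_i$ whose images $U_i$ form a locally finite cover of $X$, and
  an open cover $\{U_i'\}$ with $\overline{U_i'}\subset U_i$. Call an open
  set $N\subset U_{ij}$ \emph{$(i,j)$-small} if there is a continuous map
  $N\to\Sigma^{V_i}_{V_j}$ sending each point to an element over it. By
  hypothesis, every point of $U_{ij}$ has an $(i,j)$-small neighbourhood.

  For each $x\in X$, choose $i(x)$ with $x\in U'_{i(x)}$. Only finitely
  many of the sets $\overline{U_j'}$ contain $x$, and the union of the
  others is closed. Hence $x$ has an open neighbourhood
  $N_x\subset U'_{i(x)}$ that is $(i(x),j)$-small for every $j$ such that
  $N_x$ meets $U_j'$. If $N_x$ meets $N_{x'}$, then it meets $U'_{i(x')}$,
  so $N_x\cap N_{x'}$ is $(i(x),i(x'))$-small. Thus the sheets
  $V_{i(x)}\cap\psi^{-1}(N_x)$ carry a system of sections. Now restrict
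  this system to a locally finite open refinement of $\{N_x\}$.
\end{proof}

\appendix

\section{Three Standard Facts}
\label{sec-app}

The first fact describes the crossed product of $C_0(Z)$ by the trivial
action of $G$, which is $C_0(Z)\otimes\cs(G)\cong C_0(\hG\times Z)$; see
\cite[Lemma~2.73 and Proposition~3.1]{Wil}.

\begin{fact}\label{fact-fourier}
  Let $Z$ be a locally compact Hausdorff space, and make $C_c(G\times Z)$
  a $*$-algebra using convolution and involution in the first variable.
  Then $\hat f(\tau,z)=\int_Gf(g,z)\tau(g)\,dg$ defines a
  $*$-homomorphism onto a dense subalgebra of $C_0(\hG\times Z)$. Every
  \cs-seminorm on $C_c(G\times Z)$ that is dominated by
  $\int_G\sup_z|f(g,z)|\,dg$ is dominated by $\|\hat f\|_\infty$.
\end{fact}

The second is \cite[Propositions 4.1.9 and 4.1.10]{Ped}.

\begin{fact}\label{fact-her}
  Let $B$ be a hereditary \cs-subalgebra of a \cs-algebra $A$. Sending
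  $\pi$ to the restriction of $\pi|_B$ to its essential subspace gives a
  homeomorphism of the open set $\{[\pi]\in\hat A:\pi(B)\ne0\}$ onto
  $\hat B$.
\end{fact}

The third expresses the definition of the Dixmier--Douady class in terms
of partial isometries \cite[Lemma~5.28]{RW}. The sign convention is the
one used in \cite{IKSW}. As usual, $\uT$ is the sheaf of germs of
continuous $\T$-valued functions on the spectrum.

\begin{fact}\label{fact-dd}
  Let $A$ be a continuous-trace \cs-algebra with paracompact spectrum
  $T$, and let $\pi_t$ represent $t\in T$. Let $\{F_\alpha\}$ be a locally
  finite family of compact sets whose interiors cover $T$, and write
  $F_{\alpha\beta}$ and $F_{\alpha\beta\gamma}$ for their intersections.
  Suppose that $p_\alpha,v_{\alpha\beta}\in A$, that $\pi_t(p_\alpha)$ is a
  rank-one projection for $t\in F_\alpha$, and that
  \[
    \pi_t(v_{\alpha\beta}v_{\alpha\beta}^*)=\pi_t(p_\alpha)
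    \quad\text{and}\quad
    \pi_t(v_{\alpha\beta}^*v_{\alpha\beta})=\pi_t(p_\beta)
    \qquad(t\in F_{\alpha\beta}).
  \]
  Then the functions $\nu_{\alpha\beta\gamma}:F_{\alpha\beta\gamma}\to\T$
  defined by
  \[
    \pi_t(v_{\alpha\beta}v_{\beta\gamma})
    =\overline{\nu_{\alpha\beta\gamma}(t)}\,\pi_t(v_{\alpha\gamma})
  \]
  restrict to a cocycle for the cover $\{\operatorname{int}F_\alpha\}$,
  and the canonical isomorphism $H^2(T,\uT)\cong H^3(T,\Z)$ carries its
  class to $\delta(A)$.
\end{fact}

\end{document}
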